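\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cut}{Cut}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Edge}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\bar p}
\newcommand{\ps}{p_\star}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimal bounds at the critical point of hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study percolation and the random-cluster model on the graphs obtained by repeatedly substituting a two-terminal seed for every edge.
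For percolation, Alves, Baldasso, Moreira and Teixeira bounded from below the derivative $\zeta$ of the renormalization map at its unique non-trivial fixed point $\ps$, in terms of $\ps$ and of the largest degree $\Delta$ of a terminal.
We determine the best possible bound of this kind for all large $\Delta$.
It improves their bound on $\zeta-1$ by a factor of order $\Delta$, it is expressed through a Takagi-type function, and it is attained at a dense set of critical points.
We then extend their theorem to the random-cluster model with any $q\geq1$, where we find the smallest possible value of $\zeta-1$ asymptotically, including the constant.
Finally, for each $q<1$, we prove that the fixed point is unique for all seeds if and only if the negative correlation conjecture holds for that $q$.

\medskip\noindent
\emph{Keywords and phrases.} Hierarchical graphs, percolation, random-cluster model, isoperimetry, negative correlation.

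\noindent MSC 2020: 60K35, 82B43, 82B28, 05D05.
\end{abstract}

\section{Introduction}

On a hierarchical lattice, one step of the renormalization group is an explicit map of the unit interval.
The critical point is a fixed point of this map.
The derivative $\zeta$ at that point sets the width of the critical window and enters the near-critical exponents.

Alves, Baldasso, Moreira and Teixeira~\cite{ABMT} recently developed this picture for Bernoulli percolation with an arbitrary seed graph.
Their analysis rests on a theorem stating that the critical fixed point is unique and repelling, with an explicit lower bound on $\zeta$.
In this paper we ask how small $\zeta$ can really be, and how far the theorem extends when the edges are dependent.

\subsection{Notation and main results}

A \emph{network} is a finite connected graph with two distinct terminals $a$ and $b$.
It may have parallel edges but no loops.
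We write $d$ for the distance between the terminals and $\cut$ for the least number of edges separating them.
As in~\cite{ABMT}, a network $G_1$ is admitted as a \emph{seed} when
\begin{equation}\tag{H}\label{e:H}
 d\geq2\qquad\text{and}\qquad\cut\geq2 .
\end{equation}
Substituting a copy of $G_1$ for each edge of $G_k$ produces $G_{k+1}$.
The probability $f_k(p)$ that the terminals of $G_k$ are connected is the $k$-th iterate of $f=f_1$.
We call $\Delta=\deg(a)\vee\deg(b)$ the \emph{terminal degree} of the seed, and we write $\pb=1-p$.

For percolation, the theorem of~\cite[Section 3]{ABMT} states that $f$ has a single fixed point $\ps$ in $(0,1)$, that $\ps$ separates the regimes $f_k\to0$ and $f_k\to1$, and that
\begin{equation}\label{e:old}
 \zeta:=f'(\ps)\geq\Big(1-\frac{(1-\ps)^{\Delta}}2\Big)^{-1}.
\end{equation}
The correlation-length exponent is $\nu=\log_\zeta d$, so lower bounds on $\zeta$ are upper bounds on $\nu$.

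\paragraph{The optimal bound for percolation.}
Let $T_p$ be the unique bounded function on $[0,1]$ such that
\begin{equation}\label{e:T}
 T_p(pu)=u+p\,T_p(u),\qquad T_p(p+\pb u)=1-u+\pb\,T_p(u),\qquad u\in[0,1].
\end{equation}
For $p=1/2$ this is twice the Takagi function. Define
\begin{equation}\label{e:zetaDelta}
 \zeta_\Delta(p)=\frac{\Delta\,p\,\pb^{\Delta-1}}{1-\pb^\Delta}+(1-\pb^\Delta)\,T_p\Big(\frac p{1-\pb^\Delta}\Big).
\end{equation}
Theorem~\ref{t:exact} shows that, for all $\Delta$ above a threshold that is locally bounded in $\ps$,
\[
 \zeta\geq\zeta_\Delta(\ps),\quad\text{with equality for a family of seeds whose critical points are dense.}
\]
As $\Delta$ grows,
\[
 \zeta_\Delta(p)-1\sim\Delta\,\pb^{\Delta-1}\Big(p+\pb\,\frac{\log\pb}{\log p}\Big),
\]
whereas the bound on $\zeta-1$ in~\eqref{e:old} is asymptotic to $\pb^\Delta/2$.
The same theorem contains a closed-form bound with these asymptotics that holds for every $\Delta$.
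We also find that the minimum of $\zeta-1$ over seeds with at most $m$ edges has order $m2^{-m/2}$ (Corollary~\ref{c:edges}).

\paragraph{The random-cluster model.}
The fifth open problem of~\cite{ABMT} asks for general results on dependent models such as FK percolation.
Theorem~\ref{t:crossing} covers all seeds and all cluster weights $q\geq1$.
The fixed point is again unique, and~\eqref{e:old} holds with $\Delta-1$ in place of $\Delta$.
Moreover, with $Q=p+q\pb$, $t=p/Q$ and $p=\ps$,
\[
 \zeta-1\geq\Delta\,\pb^{\Delta-1}\,Q\Big(p+(1-t)\frac{\log\pb}{\log t}\Big)-O(\pb^\Delta).
\]
The main term is best possible for every $p$ and $q$.

\paragraph{Cluster weights below one.}
For $q<1$ the FKG inequality fails, and distinct edges are conjectured to be negatively correlated on every finite graph.
Theorem~\ref{t:below} shows that, for each $q\in(0,1)$,
\[
 \text{every seed has a unique fixed point in $(0,1)$}\iff\text{this conjecture holds for $q$.}
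\]
We do not settle the conjecture.
For $q<1$, uniqueness is thus proved unconditionally only for special seeds, which include all series-parallel ones.

\subsection{Historical remarks}

Hierarchical lattices come from the physics literature~\cite{BO,GK}.
Critical percolation on the diamond lattice was analyzed by Hambly and Kumagai~\cite{HK}.
After~\cite{ABMT}, Neroli~\cite{Ner} studied further exponents and universality classes.

For $q=1$, uniqueness of the fixed point and the inequality $\zeta>1$ go back to Moore and Shannon~\cite{MS}; see also~\cite{BES} and~\cite[Section 8.3]{KKT}.
For $q\geq1$, these two qualitative facts follow from the FKG inequality by the covariance argument of reliability theory~\cite{EP}, and we claim no novelty for them.
The diamond lattice is treated for general $q$ in~\cite{CRS}.

The closest earlier work on the quantitative side is by Ellis, Keller and Lifshitz~\cite{EKL}.
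For $q=1$, their stability theorem can be used to obtain the order $\Delta\pb^\Delta$, with an unspecified constant.
Their full isoperimetric inequality is an essential input to our exact bound.
It yields only $\zeta\geq1$ when applied directly to the crossing event, so we apply it to a family of auxiliary events and control those through the geometry of the seed.

Our three covariance inequalities also have antecedents.
Lemma~\ref{l:MS} is the induction of~\cite{MS}, with the edge selected by averaging as in Feder and Mihail~\cite{FM}.
The new point is an integrality argument that makes this possible without positive association.
Lemma~\ref{l:FKN} combines the encoding of monotonic measures by Graham and Grimmett~\cite{GG} with the level-one estimate familiar from~\cite{FKN}.
Lemma~\ref{l:entropy} is a variant of the exponential steepness inequality~\cite{GP}, with the constants that we need.

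For the negative correlation conjecture see~\cite{Pem,GW}, and for recent partial results see~\cite{CR,TZ}.

\subsection{Organization of the paper}

Section~\ref{s:notation} defines the model.
Section~\ref{s:crossing} treats $q\geq1$, Section~\ref{s:exact} proves the exact bound for $q=1$, and Section~\ref{s:below} treats $q<1$.
Section~\ref{s:open} lists what remains open.
The properties of $T_p$ are collected in Appendix~\ref{s:aux}.

\section{Notation}\label{s:notation}

Let $G$ be a network with edge set $\Edge$.
For $\omega\in\{0,1\}^\Edge$, let $N(\omega)$ be the number of open edges and $k(\omega)$ the number of open clusters that contain no terminal.
Given $q>0$ and positive weights $\mathbf v=(v_e)$, set
\[
 \phi_{\mathbf v}(\omega)\propto q^{k(\omega)}\prod_{e\in\Edge}v_e^{\omega_e}.
\]
This is the random-cluster measure with the terminals wired together.
The event $C=[a\leftrightarrow b]$ always refers to open paths in $G$ itself.
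The \emph{effective weight} of $G$ is $R_G(\mathbf v)=\phi_{\mathbf v}(C)/\phi_{\mathbf v}(C^c)$.

When all weights equal $v=p/\pb$, we write $\phi_p$, $R_G(v)$ and $f(p)=\phi_p(C)$.
Thus $f(p)=p$ exactly when $R_G(v)=v$.
For $q=1$, $\phi_p$ is the Bernoulli measure $\PP_p$.
With free boundary conditions the probability of $C$ is $R_G/(q+R_G)$, so the boundary condition does not affect whether crossing probabilities tend to $0$ or $1$.
We use the abbreviations
\begin{gather*}
 Q=p+q\pb,\qquad t=\frac pQ=\frac v{q+v},\qquad \eps=\pb^{\Delta-1},\\
 h(u)=u\log\frac1u,\qquad L(u)=\frac{1-u}{\log(1/u)},\qquad \kappa=L(t)+L(\pb).
\end{gather*}
In statements about $\zeta$, these quantities are evaluated at $p=\ps$.
The logarithmic mean $L$ is increasing on $(0,1)$ and satisfies $u\leq L(u)\leq(1+u)/2$.
In particular, $1\leq\kappa\leq3/2$ when $q=1$.

Replacing an edge of $G$ by a network $H$ has the same effect on $R_G$ as giving that edge the weight $R_H$.
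To see this, sum over the configurations in $H$ according to whether they join its terminals.
It follows that $f_k$ is the $k$-th iterate of $f$ for every $q>0$, however the copies of the seed are oriented.
For two networks in parallel or in series we get, respectively,
\begin{equation}\label{e:sp}
 1+R=(1+R_1)(1+R_2),\qquad\frac R{q+R}=\frac{R_1}{q+R_1}\cdot\frac{R_2}{q+R_2}.
\end{equation}
So a path of $n$ edges has effective weight $qt^n/(1-t^n)$, and $n$ parallel edges have effective weight $\pb^{-n}-1$.
Inspecting the terms of lowest and highest degree gives
\begin{equation}\label{e:ends}
 R_G(v)\asymp v^{d}\quad(v\to0),\qquad R_G(v)\asymp v^{\cut}\quad(v\to\infty).
\end{equation}
For any event $A$ we have $p\pb\,\frac d{dp}\phi_p(A)=\Cov(N,\one_A)$. Hence
\begin{equation}\label{e:Lambda}
 \frac{d\log R_G}{d\log v}=\frac{\Cov(N,\one_C)}{\Var(\one_C)},\qquad\text{and this equals $f'(p)$ when $f(p)=p$.}
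\end{equation}
The \emph{influence} of an edge is $J_e=\phi_p(C\mid\omega_e=1)-\phi_p(C\mid\omega_e=0)$.

For $q\geq1$ we use three standard facts~\cite[Chapters 2 and 3]{Gri}.
Conditioned on the states of any set of edges, $\phi_p$ is positively associated.
This conditional measure is stochastically increasing in those states.
Under it, each remaining edge is open with probability in $[t,p]$.

\section{Crossing probabilities for $q\geq1$}\label{s:crossing}

\begin{theorem}\label{t:crossing}
Let $q\geq1$ and let $G_1$ be a seed.
\begin{enumerate}[\quad a)]
\item ``One critical point'':\\
$f$ has exactly one fixed point $\ps$ in $(0,1)$. Moreover $f_k(p)\to0$ for $p<\ps$ and $f_k(p)\to1$ for $p>\ps$.
\item ``A bound for every degree'':\\
$\zeta=f'(\ps)\geq(1-\eps/2)^{-1}$.
\item ``The sharp rate'':\\
For every compact $I\subset(0,1)$ there is $K=K(I,q)$ such that, if $\ps\in I$,
\[
 \zeta\geq1+\kappa Q\,\eps\log(1/\eps)-K\eps .
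\]
\item ``The constant is optimal'':\\
For every $p_0\in(0,1)$ there are seeds with $\Delta\to\infty$, $\ps\to p_0$ and
\[
 \zeta=1+\kappa Q\,\eps\log(1/\eps)+O(\eps).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:simple}
The seeds that we use to prove optimality have parallel edges, but simple graphs do as well in the limit.
Replace each non-terminal vertex by a complete graph on $n$ vertices, and attach the old edges to distinct vertices of it.
The terminal degree does not change.
All the complete graphs are internally connected except on an event of probability exponentially small in $n$.
Given that they are, the old edges have their original law and are independent of the new ones.
Since $N=O(n^2)$, both $f$ and $f'$ converge locally uniformly as $n\to\infty$, and so $\ps$ and $\zeta$ converge.
\end{remark}

The proof has two stages.
We first show that $\zeta$ can be close to one only if a single edge almost decides the crossing.
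We then estimate the contribution of the rare configurations in which that edge does not decide it.

\paragraph{Three covariance inequalities.}
The first inequality does not require positive association, and will be used again for $q<1$.
Call an event \emph{exceptional} if it is empty, is the whole space, or has the form $[\omega_e=1]$.

\begin{lemma}\label{l:MS}
Let $\mu$ be a strictly positive probability measure on $\{0,1\}^\Edge$ and let $A$ be increasing.
Suppose that $\mu'(A\mid\omega_e=1)\geq\mu'(A\mid\omega_e=0)$ for every $e$ and every $\mu'$ obtained by conditioning $\mu$ on the states of a set of other edges.
Then $\Cov(N,\one_A)\geq\Var(\one_A)$, and the inequality is strict unless $A$ is exceptional.
\end{lemma}

\begin{proof}
Put $M=N-\one_A$. We show that $\Cov(M,\one_A)\geq0$ by induction on $|\Edge|$.
The case $|\Edge|=1$ is immediate, so let $|\Edge|\geq2$.
If $(M',N')$ is an independent copy of $(M,N)$, then
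\[
 \sum_e\Cov(M,\omega_e)=\Cov(M,N)=\tfrac12\E\big[(M-M')(N-N')\big].
\]
The two factors are integers that differ by at most one, so their product is never negative.
It is positive when one configuration is fully open and the other fully closed.
Hence $\Cov(M,\omega_e)>0$ for some $e$. For this edge,
\[
 \Cov(M,\one_A)=\E\big[\Cov(M,\one_A\mid\omega_e)\big]+\big(\mu(A\mid\omega_e=1)-\mu(A\mid\omega_e=0)\big)\Cov(M,\omega_e).
\]
The first term is non-negative by induction and the second by hypothesis.

If both terms vanish, the two sections of $A$ at $e$ are exceptional and have the same conditional probability.
Being nested, they must then coincide, so $A$ is exceptional.
\end{proof}

For the next two lemmas let $q\geq1$.
Number the edges $1,\dots,n$ and put $\theta_i=\phi_p(\omega_i=1\mid\omega_{<i})$.
This is an increasing function of $\omega_{<i}$ with values in $[t,p]$.

\begin{lemma}\label{l:FKN}
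$\displaystyle\Cov(N,\one_C)\geq\frac{2\Var(\one_C)}{1+\max_eJ_e}$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_n$ be independent and uniform on $[0,1]$.
Sample $\phi_p$ by setting $\omega_i=\one[Z_i>1-\theta_i]$ in order, and regard $g=\one_C$ as a function of the $Z_i$.
Let $g^{i,1}$ and $g^{i,0}$ be its values when $\omega_i$ is forced to be $1$ or $0$ and the later edges are sampled by the same rule.
By monotonicity $\delta_i=g^{i,1}-g^{i,0}\in\{0,1\}$.
Neither $g^{i,0}$ nor $\delta_i$ depends on $Z_i$, and $g=g^{i,0}+\delta_i\one[Z_i>1-\theta_i]$.

The expected variance of $g$ in the variable $Z_i$ is therefore $\alpha_i=\E[\delta_i\theta_i(1-\theta_i)]$.
Put $g_i(z)=\E[g\mid Z_i=z]-\E g$. The Hoeffding decomposition $g=\sum_Sg_S$ gives
\[
 \sum_i\alpha_i=\sum_S|S|\,\|g_S\|_2^2\geq2\Var(g)-\sum_i\|g_i\|_2^2 .
\]
Since $g_i(z)=\E[\delta_i(\one[z>1-\theta_i]-\theta_i)]$, the Cauchy--Schwarz inequality gives $\|g_i\|_2^2\leq\E[\delta_i]\,\alpha_i$.

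Now $\E[\delta_i\mid\omega_{<i}]=\phi_p(C\mid\omega_{<i},\omega_i=1)-\phi_p(C\mid\omega_{<i},\omega_i=0)$.
Both probabilities on the right are increasing in $\omega_{<i}$.
By positive association, the mean of the first is at most $\phi_p(C\mid\omega_i=1)$, and the mean of the second is at least $\phi_p(C\mid\omega_i=0)$.
So $\E[\delta_i]\leq J_i$. Positive association also gives
\[
 \alpha_i=\E\big[\Cov(\omega_i,\one_C\mid\omega_{<i})\big]=\Cov(\omega_i,\one_C)-\Cov\big(\theta_i,\phi_p(C\mid\omega_{<i})\big)\leq\Cov(\omega_i,\one_C).
\]
Hence $2\Var(g)\leq\sum_i(1+J_i)\alpha_i\leq(1+\max_eJ_e)\Cov(N,\one_C)$.
\end{proof}

\begin{lemma}\label{l:entropy}
If $A$ is increasing, then $\Cov(N,\one_A)\geq L(t)\,h(\phi_p(A))$.
If $A$ is decreasing, then $-\Cov(N,\one_A)\geq L(\pb)\,h(\phi_p(A))$.
\end{lemma}

\begin{proof}
Let $A$ be increasing and non-empty, and put $\theta_i^A=\phi_p(\omega_i=1\mid\omega_{<i},A)\geq\theta_i$.
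The relative entropy $D(s\|\theta)$ of two Bernoulli laws is convex in $s$.
It vanishes at $s=\theta$ and equals $\log(1/\theta)$ at $s=1$.
Thus $D(\theta_i^A\|\theta_i)\leq(\theta_i^A-\theta_i)/L(\theta_i)\leq(\theta_i^A-\theta_i)/L(t)$.
By the chain rule for relative entropy,
\[
 \log\frac1{\phi_p(A)}=\sum_i\E\big[D(\theta_i^A\|\theta_i)\mid A\big]\leq\frac1{L(t)}\sum_i\big(\E[\omega_i\mid A]-\E[\theta_i\mid A]\big).
\]
As $\theta_i$ is increasing, $\E[\theta_i\mid A]\geq\E[\omega_i]$.
Multiplying by $\phi_p(A)$ proves the first claim.
For the second, exchange open and closed edges, and use that conditional probabilities of being closed are at least $\pb$.
\end{proof}

\paragraph{Decomposition at one edge.}
Fix an edge $e$ of the seed. We split the configurations into three events that do not depend on $\omega_e$:
\begin{itemize}
\item $\cX$: the terminals are connected without using $e$;
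\item $\cY$: the terminals are not connected even when $e$ is made open;
\item $\cP$: the remaining case, in which $e$ is pivotal.
\end{itemize}
The event $\cX$ is increasing and $\cY$ is decreasing.
Write $X(p)=\phi_p(\cX)$ and $Y(p)=\phi_p(\cY)$.

\begin{lemma}\label{l:edge}
Let $q\geq1$, let $p\in(0,1)$ be a fixed point of $f$, and put $\zeta=f'(p)$ and $x=X(p)+Y(p)$.
Then $X(p)=px$, $Y(p)=\pb x$, and
\begin{gather}
 \zeta=1-x+\pb X'(p)-pY'(p)\geq1-x+\kappa h(x),\label{e:identity}\\
 J_e\leq1-\eps,\qquad\frac{Q\eps}{1+Q\eps}\leq x\leq\frac{1-J_e}{p\pb}.\label{e:xbounds}
\end{gather}
\end{lemma}

\begin{proof}
On $\cP$, both endpoints of $e$ lie in clusters of terminals, so the state of $e$ does not affect $k(\omega)$.
Hence $e$ is open with conditional probability $p$.
For all values of the parameter we thus have
\[
 f=X+p(1-X-Y)=p+\pb X-pY.
\]
At a fixed point $\pb X=pY$, which gives $X=px$ and $Y=\pb x$.
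Differentiating gives the identity in~\eqref{e:identity}.
By Lemma~\ref{l:entropy},
\[
 \pb X'\geq L(t)\,x\log\frac1{px},\qquad-pY'\geq L(\pb)\,x\log\frac1{\pb x},
\]
and the inequality in~\eqref{e:identity} follows.

Since $d\geq2$, some terminal, say $b$, is not an endpoint of $e$.
Given $\omega_e=1$, all edges at $b$ are closed with probability at least $\pb^\Delta$.
Also $\phi_p(\omega_e=0)\geq\pb$. Therefore
\[
 J_e=\frac{\phi_p(C\mid\omega_e=1)-p}{\phi_p(\omega_e=0)}\leq\frac{\pb-\pb^\Delta}\pb=1-\eps .
\]
Next, $1-J_e\geq\phi_p(C\mid\omega_e=0)\geq\phi_p(\cX,\omega_e=0)\geq\pb X=p\pb x$.

For the lower bound on $x$, map $\omega\in\cP$ to $\omega'\in\cY$ by closing all edges at $b$.
Always $k(\omega')\geq k(\omega)$.
If $\omega_e=0$, then $k(\omega')\geq k(\omega)+1$, because the endpoint of $e$ that was joined to $b$ is now joined to no terminal.
Summing over the states of the edges at $b$ contributes a factor at most $(1+v)^\Delta=\pb^{-\Delta}$. Hence
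\[
 \pb x=Y\geq\pb^\Delta\big(\phi_p(\cP,\omega_e=1)+q\,\phi_p(\cP,\omega_e=0)\big)=\pb^\Delta Q(1-x).\qedhere
\]
\end{proof}

\paragraph{The extremal seeds.}
Let $\Delta\geq2$ and let $W$ be a network whose first terminal has degree one.
Define $G(W,\Delta)$ as follows.
Join $a$ to a vertex $c$ by one edge and, in parallel, by a copy of $W$ with its first terminal at $a$.
Then join $c$ to $b$ by $\Delta$ parallel edges.
This is a seed with terminal degree $\Delta$.
By~\eqref{e:sp}, its effective weight is
\begin{equation}\label{e:Rext}
 R=\frac{p+r}{\pb+s},\qquad\text{where}\quad r=R_W(v),\quad s=\frac{Q+r}{\pb^{-\Delta}-1}.
\end{equation}
Consequently,
\begin{equation}\label{e:rho}
 f(p)-p\ \text{ has the sign of }\ r-\rho,\qquad\text{where}\quad\rho=\frac{vQ}{(1+v)^\Delta-1-v}=\frac{pQ\eps}{1-\eps}.
\end{equation}
For $q\geq1$, the function $r$ is increasing in $p$ and $\rho$ is strictly decreasing.

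\begin{proof}[Proof of Theorem~\ref{t:crossing}]
The event $C$ is not exceptional, and positive association gives the hypothesis of Lemma~\ref{l:MS}.
By~\eqref{e:Lambda}, $R_{G_1}(v)/v$ is strictly increasing.
By~\eqref{e:ends} and~\eqref{e:H}, it goes from $0$ to $\infty$.
So there is exactly one fixed point $\ps\in(0,1)$, with $f(p)<p$ on $(0,\ps)$ and $f(p)>p$ on $(\ps,1)$.
This proves a).

Let $e$ be an edge of maximal influence at $p=\ps$. Lemma~\ref{l:FKN} reads
\begin{equation}\label{e:FKN}
 \zeta\geq\frac2{1+J_e},\qquad\text{and hence}\qquad1-J_e\leq2(\zeta-1).
\end{equation}
Together with $J_e\leq1-\eps$, this proves b).

For c) we may assume that $\Delta$ is large, since bounded values of $\Delta$ are covered by increasing $K$.
The function $\psi(u)=\kappa h(u)-u$ is increasing on $(0,x_0]$, where $x_0=\exp(-1-1/\kappa)$.
If $x>x_0$, then~\eqref{e:xbounds} and~\eqref{e:FKN} give $\zeta-1\geq p\pb x_0/2$.
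This is bounded away from zero on $I$, which suffices.
If $x\leq x_0$, then Lemma~\ref{l:edge} gives
\[
 \zeta-1\geq\psi\Big(\frac{Q\eps}{1+Q\eps}\Big)=\kappa Q\,\eps\log(1/\eps)+O(\eps).
\]

For d), let $t_0$ be the value of $t$ at $p_0$ and put $\lambda=\log(1-p_0)/\log t_0$.
Consider $G(W,\Delta)$, where $W$ is a path of $n=\lceil\lambda\Delta\rceil$ edges.
For fixed $p$ we have $\Delta^{-1}\log(r/\rho)\to\lambda\log t-\log\pb$.
The limit is strictly increasing in $p$ and vanishes at $p_0$, so $\ps\to p_0$ by~\eqref{e:rho}.

At $p=\ps$ we have $r=pz$ and $s=\pb z$, with $z=Q\eps/(1-\eps)$.
Write $\partial=d/d\log v$, so that $\partial p=p\pb$ and $\partial t=t(1-t)$. From~\eqref{e:Rext},
\[
 \zeta=\partial\log R=1+\frac z{1+z}\big(\partial\log r-\partial\log s-1\big).
\]
Since $t^n\asymp r\asymp\eps$, we have $n=\log(1/\eps)/\log(1/t)+O(1)$. Therefore
\begin{align*}
 \partial\log r&=\frac{n(1-t)}{1-t^n}=L(t)\log(1/\eps)+O(1),\\
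 -\partial\log s&=\frac{\Delta p}{1-\pb^\Delta}-\partial\log(Q+r)=L(\pb)\log(1/\eps)+O(1).
\end{align*}
As $z/(1+z)=Q\eps+O(\eps^2)$, this proves d).
\end{proof}

\subsection{Off-critical behavior}

The argument of~\cite[Section 3.1]{ABMT} now carries over to dependent edges.
Theorem~\ref{t:crossing} bounds the resulting exponents from above.

\begin{corollary}
Let $q\geq1$, $\nu=\log_\zeta d$ and $\mu=\log_\zeta\cut$.
The inverse correlation length and the surface tension,
\[
 \gamma(p)=-\lim_k\frac{\log f_k(p)}{d^k}\quad(0<p<\ps),\qquad\tau(p)=-\lim_k\frac{\log(1-f_k(p))}{\cut^k}\quad(\ps<p<1),
\]
exist. As $p\to\ps$, they satisfy $\gamma(p)\asymp(\ps-p)^\nu$ and $\tau(p)\asymp(p-\ps)^\mu$.
\end{corollary}

\begin{proof}
By~\eqref{e:ends}, $f(p)=F(p)p^d$ with $F$ continuous and positive on $[0,\ps]$.
Hence the limit exists and equals $-\log p-\sum_{j\geq0}d^{-j-1}\log F(f_j(p))$, where $f_0$ is the identity.
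The function $\gamma$ is non-increasing and satisfies $\gamma\circ f=d\,\gamma$.
It is positive near $0$, and therefore on $(0,\ps)$.

Along a backward orbit $p_j\uparrow\ps$ we have $\gamma(p_j)=d^{-j}\gamma(p_0)$.
We also have $\ps-p_j\asymp\zeta^{-j}$, because $f$ is smooth and $\zeta>1$.
The estimate for $\gamma$ follows by monotonicity. The proof for $\tau$ is the same.
\end{proof}

\section{The exact bound for percolation}\label{s:exact}

In this section $q=1$ and $T=T_p$. Recall the definition~\eqref{e:zetaDelta} of $\zeta_\Delta$.

\begin{theorem}\label{t:exact}
Let $I\subset(0,1)$ be compact. There is $\Delta_0=\Delta_0(I)$ such that the following statements hold.
\begin{enumerate}[\quad a)]
\item ``A closed-form bound'':\\
Every seed, whatever its $\ps$ and $\Delta$, satisfies $\zeta\geq1+\kappa\min\{h(\eps),h(1/2)\}$.
\item ``The exact bound'':\\
Every seed with $\ps\in I$ and $\Delta\geq\Delta_0$ satisfies $\zeta\geq\zeta_\Delta(\ps)$.
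\item ``The exact bound is attained'':\\
For each $\Delta\geq\Delta_0$, every point of $I$ is a limit of critical points of seeds with terminal degree $\Delta$ and $\zeta=\zeta_\Delta(\ps)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:small}
Since $h(1/4)=h(1/2)$, the minimum in a) equals $h(\eps)$ unless $1/4<\eps<1/2$.
The restriction on $\Delta$ in b) cannot be dropped.
The Wheatstone bridge has $\Delta=2$, $\ps=1/2$ and $\zeta=13/8$, whereas $\zeta_2(1/2)=5/3$.
\end{remark}

A \emph{ladder} is a network built from a single edge by repeatedly adding one edge in series or in parallel.
These two operations send a crossing probability $\ell$ to $p\ell$ and to $p+\pb\ell$.
Hence the crossing probabilities of ladders at a given $p$ are dense in $[0,1]$.
By~\eqref{e:T}, every ladder satisfies
\begin{equation}\label{e:ladder}
 \ell'(p)=T_p(\ell(p))\qquad\text{for all }p\in(0,1).
\end{equation}
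The theorem of Ellis, Keller and Lifshitz, recalled in Appendix~\ref{s:aux}, states that no increasing event $A$ has a smaller derivative:
\begin{equation}\label{e:EKL}
 \frac d{dp}\PP_p(A)\geq T_p(\PP_p(A)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
For a) and b), let $p=\ps$ and let $e$ be an edge of maximal influence.
We use the notation of Lemma~\ref{l:edge}.
By independence, $x=1-J_e$, and so $x\geq\eps$.

\medskip\noindent\emph{Proof of a).}
Apply~\eqref{e:EKL} to $\cX$ and to $\cY^c$, whose probabilities are $px$ and $p+\pb(1-x)$.
By~\eqref{e:T}, we get $X'\geq x+pT(x)$ and $-Y'\geq x+\pb T(1-x)$.
So~\eqref{e:identity} gives $\zeta\geq1+p\pb\,[T(x)+T(1-x)]$.
This expression is symmetric in $x$ and $1-x$, and~\eqref{e:Tlog} yields
\begin{equation}\label{e:sym}
 \zeta\geq1+\kappa\max\{h(x),h(J_e)\}.
\end{equation}
If $J_e<1/4$, then~\eqref{e:FKN} gives $\zeta\geq8/5>1+\frac32h(1/2)$.
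If $1/4\leq J_e\leq1/2$, then $h(J_e)\geq h(1/2)$ by concavity.
If $J_e>1/2$, then $\eps\leq x<1/2$, so $h(x)\geq\min\{h(\eps),h(1/2)\}$.
In each case a) follows.

\medskip\noindent\emph{Proof of b).}
Below, $K$ is a constant that depends only on $I$ and may change from line to line, and $\Delta$ is large.
Put $U=1-\pb^\Delta$ and $P=p\eps/U$.
Then $U'=\Delta\eps$ and $p/U=p+\pb P$.
Using~\eqref{e:T}, we can rewrite~\eqref{e:zetaDelta} as
\begin{equation}\label{e:zetaDelta2}
 \zeta_\Delta=1-\eps+p\Delta\eps+\pb\,[U'P+U\,T(P)].
\end{equation}
By~\eqref{e:Tlog}, $\zeta_\Delta-1\leq Kh(\eps)$. We may assume that $\zeta\leq\zeta_\Delta$.
Then~\eqref{e:FKN} gives $x\leq Kh(\eps)$, so that $\log(1/x)\geq\frac12\log(1/\eps)$.
Since also $h(x)\leq Kh(\eps)$ by~\eqref{e:sym}, we conclude that
\[
 \eps\leq x\leq K\eps .
\]
Let $y=x-\eps$. We will prove that
\begin{equation}\label{e:goal}
 \zeta\geq\zeta_\Delta+y\,(p\log_{\pb}x-K).
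\end{equation}
Since $\log_{\pb}x\geq\Delta-K$, this implies b).
Throughout, terms of the form $y\log y$ are read as $0$ when $y=0$.

Say that $b$ is not an endpoint of $e$, and let $H$ be the seed with $b$ deleted.
For $i\in\{0,1\}$, let $S_i$ be the number of edges at $b$ whose other endpoint is connected to $a$ in $H$ when $\omega_e$ is set to $i$.
For $1\leq k\leq\Delta$ put
\[
 w_k=p\pb^{k-1},\qquad u_k=\PP_p(S_0\geq k),\qquad\eta_k=\PP_p(S_1<k).
\]
Note that $\sum_kw_k=U$.
As functions of the parameter,
\[
 X=\E[1-\pb^{S_0}]=\sum_kw_ku_k,\qquad Y=\E[\pb^{S_1}]=\pb^\Delta+\sum_kw_k\eta_k .
\]
At the fixed point, these identities read
\begin{equation}\label{e:sums}
 \sum_kw_ku_k=px,\qquad\sum_kw_k\eta_k=\pb y .
\end{equation}

\smallskip\noindent\emph{Step 1: the $u_k$ are nearly equal.}
We claim that
\begin{equation}\label{e:harris}
 u_1-u_\Delta\leq\frac{u_1\eta_\Delta}{1-u_1}.
\end{equation}
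If $\deg(b)<\Delta$, then $\eta_\Delta=1$ and the claim is trivial.
Otherwise, let $A_1=[S_0\geq1]$, and let $A_2$ be the event that all neighbors of $b$ lie in one cluster of $H\setminus e$.
Both events are increasing.

On $A_1\cap A_2$ we have $S_0=\Delta$.
If $S_0=0$ and $S_1=\Delta$, then all neighbors of $b$ lie in the one cluster that $e$ attaches to the cluster of $a$, so $A_2$ occurs.
Hence $A_1^c\cap A_2^c\subset[S_1<\Delta]$.
Two applications of the Harris inequality give
\[
 u_\Delta\geq u_1\PP_p(A_2),\qquad\eta_\Delta\geq(1-u_1)\PP_p(A_2^c),
\]
and~\eqref{e:harris} follows.
By~\eqref{e:sums}, $u_1\leq x\leq K\eps$ and $\eta_\Delta\leq\pb y/(p\eps)$. Therefore
\begin{equation}\label{e:osc}
 u_1-u_\Delta\leq Ky .
\end{equation}

\smallskip\noindent\emph{Step 2: the derivative of $X$.}
The $w$-weighted average of the $u_k$ is $\bar u=px/U\geq P$.
We have $\sum_kw_k'=U'$ and $\sum_k|w_k'|\leq K$, so~\eqref{e:osc} gives
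\[
 \sum_kw_k'u_k\geq U'\bar u-Ky\geq U'P-Ky .
\]
By~\eqref{e:EKL}, \eqref{e:Tconvex} and~\eqref{e:osc},
\[
 \sum_kw_ku_k'\geq\sum_kw_kT(u_k)\geq U\,T(\bar u)-Ky .
\]
Now $P=(1-y/x)\bar u$. By~\eqref{e:Tproduct} and~\eqref{e:Tlog},
\[
 U\,T(P)\leq U\,T(\bar u)+px\,T(1-y/x)\leq U\,T(\bar u)+\frac p\pb\,y\log_{\pb}(y/x)+Ky .
\]
Combining the last three displays,
\begin{equation}\label{e:Xprime}
 \pb X'\geq\pb\,[U'P+U\,T(P)]-py\log_{\pb}(y/x)-Ky .
\end{equation}

\smallskip\noindent\emph{Step 3: the derivative of $Y$.}
We have $-w_k'=w_k\big((k-1)/\pb-1/p\big)$.
Lemma~\ref{l:entropy} gives $-\eta_k'\geq\pb^{-1}\eta_k\log_{\pb}\eta_k$. Hence
\[
 -Y'\geq\Delta\eps+\frac1\pb\sum_kw_k\eta_k\Big(\log_{\pb}\big(\pb^{k-1}\eta_k\big)-\frac\pb p\Big).
\]
By~\eqref{e:sums}, $\pb^{k-1}\eta_k\leq\pb y/p$ for every $k$. Since $\log_{\pb}$ is decreasing,
\begin{equation}\label{e:Yprime}
 -pY'\geq p\Delta\eps+py\log_{\pb}y-Ky .
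\end{equation}

Insert~\eqref{e:Xprime} and~\eqref{e:Yprime} into the identity in~\eqref{e:identity}, and compare with~\eqref{e:zetaDelta2}.
The two terms in $y\log y$ cancel, and what remains is~\eqref{e:goal}.

\medskip\noindent\emph{Proof of c).}
Let $W$ be a ladder whose last operation adds an edge in series at the first terminal.
The crossing probability of $G(W,\Delta)$ is $f=U\ell$, where $\ell$ is the crossing probability of a ladder.
At the fixed point $\ell=p/U$, so~\eqref{e:ladder} gives
\[
 \zeta=U'\ell+U\,T(\ell)=\zeta_\Delta(\ps).
\]
It remains to locate these fixed points.
Fix $p_0\in I$.
At $p_0$, the crossing probabilities of such ladders $W$ are dense in $[0,p_0]$.
For large $\Delta$, this interval contains the value at $p_0$ of $\rho/(1+\rho)=P$.
We can therefore choose a sequence of ladders for which $r(p_0)\to\rho(p_0)$.
Each $r$ is increasing and $\rho$ is strictly decreasing, so~\eqref{e:rho} shows that $\ps\to p_0$.
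\end{proof}

We can also bound $\zeta$ without knowing $\ps$.

\begin{corollary}\label{c:edges}
As $m\to\infty$, the minimum of $\zeta-1$ over seeds with at most $m$ edges is of order $m2^{-m/2}$.
\end{corollary}

\begin{proof}
Take $e$ and $b$ as above. Let $i=\deg(b)$, and let $j$ be the length of a shortest path from $a$ to $b$ that avoids $e$.
This path uses exactly one edge at $b$, so $i+j\leq m$.
We have $\pb x=Y\geq\pb^i$ and $px=X\geq p^j$.
Since $\log p\,\log(1-p)$ is largest at $p=1/2$,
\[
 \log^2(1/x)\leq(i-1)(j-1)\log p\,\log\pb\leq\Big(\frac{m-2}2\log2\Big)^2 .
\]
Thus $x\geq2^{1-m/2}$, and the proof of Theorem~\ref{t:exact}\,a) applies with $2^{1-m/2}$ in place of $\eps$.

For the upper bound, take $G(W,n)$ with $W$ a path of $n$ edges.
This seed has $2n+1$ edges, and $f(p)=(p+\pb p^n)(1-\pb^n)$.
Its fixed point solves $(p/\pb)^{n-1}=(1-\pb^n)^{-1}$.
Hence $\ps=1/2+O(2^{-n})$ and $\zeta=1+O(n2^{-n})$.
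\end{proof}

\section{Cluster weights below one}\label{s:below}

Fix $q\in(0,1)$. The negative correlation conjecture for $q$ is the following statement.
\begin{quote}
(NC$_q$)\quad On every finite graph with positive edge weights, the random-cluster measure with cluster weight $q$ satisfies $\Cov(\omega_e,\omega_g)\leq0$ for all distinct edges $e,g$.
\end{quote}

\begin{theorem}\label{t:below}
Let $q\in(0,1)$.
\begin{enumerate}[\quad a)]
\item ``Monotonicity is enough'':\\
Let $G_1$ be a seed for which $R_{G_1}(\mathbf v)$ is non-decreasing in each $v_e$.
Then the conclusion of Theorem~\ref{t:crossing}\,a) holds, and $\zeta>1$.
This applies to every series-parallel seed.
\item ``Uniqueness is equivalent to negative correlation'':\\
If {\rm(NC$_q$)} holds, then a) applies to every seed.
If {\rm(NC$_q$)} fails, then there is a seed for which $f$ has at least three fixed points in $(0,1)$.
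\end{enumerate}
\end{theorem}

\begin{proof}
Conditioning on the states of some edges is the limit of sending their weights to $0$ or $\infty$.
So the assumption in a) implies the hypothesis of Lemma~\ref{l:MS} for $\phi_p$ and $C$.
The proof of Theorem~\ref{t:crossing}\,a) then applies unchanged, and~\eqref{e:Lambda} gives $\zeta>1$.
Series-parallel seeds satisfy the assumption by~\eqref{e:sp}.

For b), add to a network $H$ an edge $e_0$ of weight $v_0$ between its terminals.
Under the usual random-cluster measure of the enlarged graph, the odds that $e_0$ is open are
\[
 v_0\,\frac{1+R_H}{q+R_H}.
\]
This has a negative derivative in $R_H$, because $q<1$.
The derivative in $\log v_g$ of the probability that $e_0$ is open is $\Cov(\omega_{e_0},\omega_g)$.
So this covariance and $\partial R_H/\partial v_g$ have opposite signs.
The first assertion of b) follows.

Suppose now that (NC$_q$) fails for two edges $e_0$ and $g$.
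Loops, bridges and edges in different components are independent of one another and of the rest.
We therefore obtain a network $H$, and weights, for which $\partial R_H/\partial v_g<0$.
As a function of $v_g$, $R_H$ is fractional linear, hence monotone on $(0,\infty)$.
By continuity there are $0<s<s'$, $0<r'<r$ and a non-empty open set $O$ of values for the other weights such that, on $O$,
\begin{equation}\label{e:not}
 R_H\geq r\ \text{ if }v_g\leq s,\qquad R_H\leq r'\ \text{ if }v_g\geq s'.
\end{equation}

We realize these weights with the networks $\Theta_{m,n}$ made of $m$ parallel paths of length $n$.
By~\eqref{e:sp},
\[
 \log\big(1+R_{\Theta_{m,n}}(v)\big)=m\log\Big(1+\frac{qt^n}{1-t^n}\Big),\qquad t=\frac v{q+v}.
\]
Each $R_{\Theta_{m,n}}$ is increasing, and the family has two further properties.
\begin{enumerate}[\quad i)]
\item For fixed $v$, the values $R_{\Theta_{m,n}}(v)$ are dense in $(0,\infty)$, since the logarithm on the right tends to zero with $n$.
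\item For $v<v'$, we can make $R_{\Theta_{m,n}}(v)$ arbitrarily small and $R_{\Theta_{m,n}}(v')$ arbitrarily large at the same time, with $m,n\geq2$. Indeed, take $m=\lfloor\sigma^{-n}\rfloor$ with $t(v)<\sigma<t(v')$, and let $n\to\infty$.
\end{enumerate}

By i), we can replace the edges of $H$ other than $g$ by networks whose effective weights at $v=1$ form a vector in $O$.
Choose $v'>1$ so close to $1$ that the vector at $v'$ is also in $O$.
By ii), we can replace $g$ by a network whose effective weight is at most $s$ at $1$ and at least $s'$ at $v'$.
By~\eqref{e:not}, the resulting network $H'$ satisfies
\[
 R_{H'}(1)\geq r>r'\geq R_{H'}(v').
\]
Using ii) again, choose $\Theta=\Theta_{m,n}$ with $m,n\geq2$, $R_\Theta(r')<1$ and $R_\Theta(r)>v'$.
Let $G_1$ be obtained by substituting $H'$ for every edge of $\Theta$.
It satisfies~\eqref{e:H}, and
\[
 R_{G_1}(1)>v'>1>R_{G_1}(v').
\]
By~\eqref{e:ends}, $R_{G_1}(v)<v$ for small $v$ and $R_{G_1}(v)>v$ for large $v$.
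So $R_{G_1}$ has a fixed point in each of the intervals $(0,1)$, $(1,v')$ and $(v',\infty)$.
\end{proof}

\section{Open problems}\label{s:open}

\begin{enumerate}
\item \textbf{Small terminal degree.}
The exact infimum of $\zeta$ is not determined here for $\Delta<\Delta_0$; see Remark~\ref{r:small}.
Does $\zeta\geq1+\kappa h(\eps)$ also hold for percolation when $1/4<\eps<1/2$?
The diamond lattice, for which $\zeta=6-2\sqrt5$, would be a case of equality.
\item \textbf{An exact bound for $q>1$.}
Theorem~\ref{t:crossing} determines the optimal bound only up to $O(\eps)$.
An exact formula would seem to require a replacement for~\eqref{e:EKL}.
\item \textbf{The range $q<1$.}
Decide whether the fixed point is unique for all seeds.
By Theorem~\ref{t:below}, either answer would settle (NC$_q$).
\end{enumerate}

\appendix
\section{Auxiliary results}\label{s:aux}

The equations~\eqref{e:T} define a contraction of ratio $p\vee\pb$ on the continuous functions that vanish at $0$ and $1$.
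So they have a continuous solution $T=T_p$, with $0\leq T\leq1/(p\wedge\pb)$.
The same contraction estimate shows that there is no other bounded solution.

\begin{theorem}[Ellis, Keller and Lifshitz {\cite[Theorem 1.9]{EKL}}]
Let $p\in(0,1)$ and let $A\subset\{0,1\}^n$ be increasing.
Let $\mathcal L$ be an initial segment of the lexicographic order on $\{0,1\}^{\mathbb N}$, with $1$ preceding $0$, such that $\PP_p(\mathcal L)=\PP_p(A)$.
Then the total influence $\sum_i\PP_p(i\text{ is pivotal})$ of $A$ is at least that of $\mathcal L$.
\end{theorem}

An initial segment has the form $[\omega_1=1]\cap\mathcal L'$ or $[\omega_1=1]\cup\mathcal L'$, where $\mathcal L'$ is an initial segment in the later coordinates.
Its total influence is bounded, since membership is decided after a number of coordinates with a geometric tail.
As a function of the probability, this total influence therefore solves~\eqref{e:T} and equals $T_p$.
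With Russo's formula we obtain~\eqref{e:EKL}.
The crossing events of ladders are initial segments that depend on finitely many coordinates.

\begin{lemma}
Let $K=\|T\|_\infty/(p\wedge\pb)$. For $u\in(0,1]$,
\begin{equation}\label{e:Tlog}
 0\leq T(u)-\frac up\log_pu\leq Ku,\qquad0\leq T(1-u)-\frac u\pb\log_{\pb}u\leq Ku .
\end{equation}
If $\lambda_1,\dots,\lambda_n\geq0$ sum to one and $1\geq u_1\geq\dots\geq u_n\geq0$, then
\begin{equation}\label{e:Tconvex}
 T\Big(\sum_k\lambda_ku_k\Big)\leq\sum_k\lambda_kT(u_k)+\|T\|_\infty(u_1-u_n).
\end{equation}
Finally, for $\lambda,u\in[0,1]$,
\begin{equation}\label{e:Tproduct}
 T(\lambda u)\leq\lambda T(u)+uT(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For the lower bounds in~\eqref{e:Tlog}, apply Lemma~\ref{l:entropy} with $q=1$ to the crossing event of a ladder and to its complement.
Then use~\eqref{e:ladder}, density and continuity.

For the upper bounds, iterating~\eqref{e:T} gives
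\[
 T(p^jz)=jp^{j-1}z+p^jT(z),\qquad T(1-\pb^jz)=j\pb^{j-1}z+\pb^jT(1-z).
\]
Write $u=p^jz$ with $z\in(p,1]$ in the first formula, and $u=\pb^jz$ with $z\in(\pb,1]$ in the second.

Next put $s_k=\lambda_1+\dots+\lambda_k$.
By continuity we may assume that $s_1,\dots,s_{n-1}$ and $u_1,\dots,u_n$ are crossing probabilities of ladders at $p$.
Take initial segments $A_1\subset\dots\subset A_n$ with probabilities $s_k$, where $A_n$ is the whole space, and let $A_0=\varnothing$.
On a disjoint set of coordinates, take initial segments $B_1\supset\dots\supset B_n$ with probabilities $u_k$.
The increasing event $\bigcup_k(A_k\cap B_k)$ has probability
\[
 \sum_k\big(\PP_p(A_k)-\PP_p(A_{k-1})\big)\PP_p(B_k).
\]
Differentiate this using~\eqref{e:ladder}, sum by parts, and apply~\eqref{e:EKL}. The result is
\[
 T\Big(\sum_k\lambda_ku_k\Big)\leq\sum_k\lambda_kT(u_k)+\sum_{k<n}(u_k-u_{k+1})\,T(s_k).
\]
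This implies~\eqref{e:Tconvex}. The case $n=2$, $u_2=0$ is~\eqref{e:Tproduct}.
\end{proof}

\end{document}
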